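\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator*{\av}{av}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{main1}{Main Theorem 1}
\newtheorem*{main2}{Main Theorem 2}
\newtheorem*{hypa}{Hypothesis $\mathscr{A}(w)$}
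\newtheorem*{hypb}{Hypothesis $\mathscr{B}$}
\numberwithin{equation}{section}

\title{On root numbers at the algebraic points of a family of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a one-parameter family of elliptic curves with a place of
multiplicative reduction. Helfgott showed that, over $\Q$, its root number
averages to zero at the rational points of the line, assuming Chowla's
conjecture and the square-free sieve conjecture. We extend his theorem to
points of any degree $n$ on a base curve of any genus $g$ over a number
field. We then prove it unconditionally, for every family, when
$n\geq 2g+d$, where $d$ is the largest degree of a bad place. For a family
over the line with a single multiplicative place, which is the generic
case, it is enough that $n+1>d/\sqrt2$. This rests on a proof of Chowla's
conjecture for the incomplete norm forms attached to a power basis, in
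degree $d$ and more than $d/\sqrt2$ variables.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We begin with an informal account. Definitions and exact statements are in
\S\ref{sec:over}.

\subsection{Summary of results}
The root number $W(E)=\pm1$ of an elliptic curve over a number field is the
product of its local root numbers. Let $\E$ be an elliptic curve over
$\Q(T)$ with a place of multiplicative reduction. Helfgott \cite{He} proved
that $W(\E(t))$ averages to zero over $t\in\Q$ under two hypotheses. The
first says that a binary form attached to the bad places rarely has a large
square factor. The second is Chowla's conjecture for the form attached to
the multiplicative places. For a general Weierstrass family these forms are
irreducible of degree at least $12$, and both hypotheses are open.

Rational points are the points of degree $1$. We shall average over the
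points $t$ of a given degree $n$, taking the root number of $\E(t)$ over
the field generated by $t$. This question makes sense over any base curve,
including one with finitely many rational points. Helfgott's theorem extends
to this setting, and \emph{for every family both hypotheses can be removed
for all but finitely many $n$}. Here are some examples over $\Q$, all
unconditional.
\begin{center}
\begin{tabular}{ll}
family & average root number $0$ in degree\\ \hline
$y^2=x(x-1)(x-t^a)$, $a\geq1$ & $n\geq\varphi(a)$\\
the universal curve over $X_1(a)$, $a\geq5$ & $n\geq 2g(X_1(a))+\varphi(a)$\\
$y^2=x^3+t^4x+1$ & $n\geq 8$\\
$y^2=x^3+t^8x+1$ & $n\geq 16$
\end{tabular}
\end{center}
For $n=1$ we find that every family over the line with a multiplicative
place has average root number $0$ over $t\in k$, for every number field $k$
over which its bad points are rational.

\subsection{The analytical core}
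Let $t$ be a root of a polynomial $f$ of degree $n$. Up to factors that are
almost periodic in $f$, the root number of $\E(t)$ is
$\prod_\theta\lambda(f(\theta))$. Here $\theta$ runs through the
multiplicative places, and $\lambda$ is the Liouville function of the field
generated by $\theta$.

If $\theta$ has degree $d\leq n+1$, the values $f(\theta)$ fill a lattice in
that field. Higher-order Fourier analysis then applies, however many places
there are. If $d>n+1$, the values are sparse: there are about $N^{n+1}$ of
them among the $N^d$ integers of size $N$. This happens at the lower ends of
the ranges in the last two examples. We must then estimate bilinear sums
over factorisations $f(\theta)=\alpha\beta$.

For each $\beta$, the admissible $\alpha$ form a lattice of rank $n+1$. The
usual method compares two arbitrary points of this lattice. We instead cover
it by long progressions $\alpha+h\alpha'$, with $\alpha'$ nearly as short as
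possible. There are far fewer such pairs $(\alpha,\alpha')$, and so, as
$\beta$ varies, they spread over all possible pairs in a wider range. Since
$\lambda$ cancels on almost all long progressions, an upper bound for the
multiplicity of a pair is all that we need.

\section{Overview}\label{sec:over}
\subsection{Preliminaries}
\subsubsection{Places}
Let $k$ be a number field, and let $C/k$ be a smooth, projective,
geometrically connected curve of genus $g$. A \emph{family} is an elliptic
curve $\E$ over $k(C)$. A \emph{place} is a closed point $w$ of $C$, and
$\deg w=[k(w):k]$. We write $M_\E$ for the set of places of multiplicative
reduction. Following \cite{He}, we call a place \emph{quite bad} if every
quadratic twist of $\E$ has bad reduction there. The set of such places is
denoted by $B_\E$; it contains $M_\E$.

\subsubsection{Systems}
Let $\LL$ be a line bundle of degree $n\geq1$ on $C$. A \emph{system} is an
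affine subspace $\Sy\subset H^0(C,\LL)$ whose elements have no common zero.
We write $V$ for the vector space parallel to it. On $\PP^1$ the basic
examples are the binary forms of degree $n$ and the monic polynomials of
degree $n$.

Let $\Sy^\circ$ consist of the $f\in\Sy$ whose divisor is reduced and avoids
the bad places. By Bertini's theorem it is a dense open subset of $\Sy$. Put
\[
W(f)=\prod_{t:\,f(t)=0}W\bigl(\E(t)/k(t)\bigr)\qquad(f\in\Sy^\circ),
\]
where $t$ runs through closed points, and put $W(f)=0$ for other $f$. By
Hilbert's irreducibility theorem \cite[Ch.\ 9 and 13]{Se}, the divisor of
$f$ is a single point of degree $n$ for all $f$ outside a set of density
zero.

For an element $\alpha\neq0$ of a number field, let
$\lambda(\alpha)=\prod_\fp(-1)^{\ord_\fp\alpha}$, and let $\lambda(0)=0$.
Choose a basis of the fibre of $\LL$ at each bad place $w$, so that
$f(w)\in k(w)$. Define
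\[
\lambda_\E(f)=\prod_{w\in M_\E}\lambda(f(w)),
\]
each factor being computed in the field $k(w)$.

\subsubsection{Averages}
A function $F$ on $\Sy$ has \emph{strong zero average} if
\[
\sum_{x\in\Lambda\cap N\Omega}F(a+x)=o\bigl(N^{\dim_\Q V}\bigr)
\qquad(N\to\infty)
\]
for every $a\in\Sy$, every full $\Z$-lattice $\Lambda\subset V$ and every
box $\Omega\subset V\otimes_\Q\R$. We use the same term for functions on any
finite-dimensional $\Q$-vector space. Congruence conditions are thus
allowed, and boxes may be replaced by bounded Jordan measurable sets. When
$\Sy=V$, strong zero average for $W$ implies average zero over the points of
the projective space of $V$ ordered by height. One passes to a fundamental
domain for the units and applies M\"obius inversion, as in \cite{Sc}.

\subsection{Assumptions}
The hypotheses of \cite{He} take the following form for a system $\Sy$.

\begin{hypa}
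Let $a$ and $\Lambda$ be as above. Consider the $f\in a+\Lambda$ for which
$\ord_\fp f(w)\geq2$ at some prime $\fp$ of $k(w)$ of norm greater than $z$.
Their upper density tends to $0$ as $z\to\infty$.
\end{hypa}

\begin{hypb}
The function $\lambda_\E$ has strong zero average over $\Sy$.
\end{hypb}

\begin{thm}[$\mathscr{A}(w)$ for $w\in B_\E$]\label{thm:red}
The root number $W$ has strong zero average over $\Sy$ if and only if
Hypothesis $\mathscr{B}$ holds.
\end{thm}

The parenthesis records what is assumed. For $k=\Q$, $C=\PP^1$ and $n=1$,
the two basic systems give the two main theorems of \cite{He}, after the
routine passage to coprime pairs. Every other result below is unconditional.

\subsection{Main results}
\begin{main1}
Let $\E$ be a family over $C$ with $M_\E\neq\emptyset$, and let $d$ be the
largest degree of a place in $B_\E$.
\begin{enumerate}
\item[(a)] If $\LL$ has degree $n\geq 2g+d$, then $W$ has strong zero
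average over $H^0(C,\LL)$. The same holds for $n=2g+d-1\geq1$ if at most one
place in $M_\E$ has degree $d$.
\item[(b)] If $C=\PP^1$ and $M_\E\neq\{\infty\}$, then $W$ has strong zero
average over the monic polynomials of any degree $n\geq d+1$.
\end{enumerate}
\end{main1}

Part (b) concerns algebraic integers. Neither bound depends on the number of
bad places. For $d=1$ and every $g\geq1$, the bound $2g+d$ is best possible
(\S\ref{subs:ex}).

\begin{main2}
Let $\E$ be a family over $\PP^1$ with exactly one place of multiplicative
reduction, of degree $d$. Let $n\geq1$ satisfy
\[
n+1>d/\sqrt2,
\]
and suppose that the other places in $B_\E$ have degree less than $2(n+1)$.
Then $W$ has strong zero average over the binary forms of degree $n$.
\end{main2}

\subsection{What remains open}
On the line one expects strong zero average for every $n\geq1$. We do not
prove this, and we claim no new families when $k=\Q$ and $n=1$. The linear
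sums of \S\ref{sec:sparse} would allow $d<\frac32(n+1)$, but our bilinear
estimate stops at $\sqrt2(n+1)$.

\subsection{Relation to earlier work}
\subsubsection{The algebraic side}
The local formulae are Rohrlich's \cite{Ro}. The reduction of a root number
to a Liouville function is due to Helfgott \cite{He}, who carried it out for
rational points of the line over a global field. Proposition
\ref{prop:shape} extends his formula to divisors on any curve. Desjardins
\cite{De} proved, under weaker sieve hypotheses, that both signs occur
infinitely often. For families without multiplicative places, see \cite{BDD}
and \cite{Di}.

\subsubsection{The analytic side}
Over $\Q$ and for $n=1$, Hypothesis $\mathscr{A}$ holds for binary forms
whose factors have degree at most $6$ \cite{Gr}. Hypothesis $\mathscr{B}$
holds for cubic forms \cite{He2,He3}, for products of linear forms
\cite{GT,GTZ}, and for such products multiplied by a suitable quadratic form
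\cite{FH}. The recent preprints \cite{O1,O2} treat, in one variable,
$\mathscr{B}$ for two linear factors and $\mathscr{A}$ for quartics.

For Main Theorem 1 we combine Sun's theorem on Gowers norms in number fields
\cite{Su} with the concatenation theorem of Tao and Ziegler \cite{TZ}. Green
and Sawhney \cite{GS} used concatenation in a related way for bilinear sums
over quadratic fields.

The closest predecessor of Main Theorem 2 is the work of Maynard \cite{Ma},
which builds on Heath-Brown's \cite{HB}. Maynard counts the primes
represented by the norm of $x_0+x_1\theta+\dots+x_n\theta^n$ asymptotically
when $n+1\geq3d/4$. For pure fields he also has a lower bound when
$n+1\geq15d/22$. Theorem \ref{thm:sparse} replaces $3/4$ by $1/\sqrt2$ for
the Liouville function. The lattices of \S\ref{sec:sparse}, and the use of
their first minima, are taken from \cite{Ma}. The short steps $\alpha'$ are
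a form of averaged van der Corput differencing (compare \cite{HB2}). These
steps and the descent in Lemma \ref{lem:triples} give the larger range.

\section{Notation and standard facts}
\subsection{Fields}
The letter $K$ denotes a number field of degree $D$ over $\Q$, with ring of
integers $\OO$. An integral basis identifies $\OO$ with $\Z^D$, and
$|\cdot|$ is the resulting maximum norm. We write $\Nm$ for the absolute
norm, $\mu$ for the M\"obius function and $\tau$ for the number of ideal
divisors. The largest square-full divisor of $\Nm\fd$ is $\sq(\fd)$. The
symbol $\av$ denotes an average over a finite set. The letter $c$ denotes a
small positive constant, not always the same. Implied constants may depend
on the fixed data.

\subsection{Lattices}
Let $\Lambda$ be a lattice of rank $e$, with successive minima
$\nu_1\leq\dots\leq\nu_e$. Write $\Lambda(Y)=\{x\in\Lambda:|x|\leq Y\}$.
There is a basis $b_i$ with $|\sum x_ib_i|\asymp\sum|x_i|\nu_i$, and
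\begin{equation}\label{eq:mink}
\det\Lambda\asymp\prod_i\nu_i,\qquad
|\Lambda(Y)|\asymp\prod_i(1+Y/\nu_i).
\end{equation}
By \cite{Da}, applied in this basis, the number of points of a coset of
$\Lambda$ in a convex subset $\Omega$ of $\Lambda\otimes\R$ of diameter
$O(Y)$ is
\begin{equation}\label{eq:dav}
\operatorname{vol}(\Omega)/\det\Lambda+O\bigl(1+(Y/\nu_1)^{e-1}\bigr).
\end{equation}
Suppose that $\Lambda\subset\Z^D$ is the set of solutions of some
independent linear equations with integer coefficients. If $\omega$ is the
vector of maximal minors of these equations, then
$\det\Lambda\asymp|\omega|/\gcd\omega$.

\subsection{The Liouville function in boxes}
\begin{lem}\label{lem:sw}
Let $J>0$. Uniformly for boxes $\Omega\subset[-Y,Y]^D$, integers $q\geq1$
and $\alpha_0\in\OO$,
\[
\sum_{\alpha\in\Omega,\ \alpha\equiv\alpha_0\bmod q}\lambda(\alpha)
\ll_J Y^D(\log Y)^{-J}.
\]
\end{lem}
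\begin{proof}
This is the analogue for $\lambda$ of Mitsui's prime number theorem
\cite{Mi}; we recall the reduction to $L$-functions. We may assume that
$q\leq(\log Y)^J$. With an admissible error, replace the indicator of
$\Omega$ by $\psi(\alpha/Y)$. Here $\psi$ is smooth, vanishes when some
conjugate is smaller than $(\log Y)^{-J}$, and has derivatives bounded by
powers of $\log Y$. Take out the fixed ideal $(\alpha_0,q)$, sum over units,
and apply Fourier inversion on the id\`ele class group. Up to a negligible
error, the result is a combination, of total weight $(\log Y)^{O(1)}$, of
sums $\sum_{\Nm\fa\leq Y'}\lambda(\fa)\chi(\fa)$ with $Y'\ll Y^D$. The Hecke
characters $\chi$ have modulus and archimedean parameters $(\log Y)^{O(1)}$.
The generating series is $L(2s,\chi^2)/L(s,\chi)$. The classical zero-free
region and Siegel's bound show that each sum is
$O(Y^De^{-c\sqrt{\log Y}})$.
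\end{proof}

\section{The shape of the root number}
\subsection{Local root numbers}\label{subs:local}
Let $E$ be an elliptic curve over a local field of characteristic $0$. Its
root number is $-1$ if the field is archimedean. It is always a locally
constant function of the coefficients of a non-singular Weierstrass equation
(\cite[\S4]{He}, \cite[\S3]{DD}).

Suppose that the residue characteristic is at least $5$. Let $c_4,c_6,\Delta$
come from a minimal equation, and let $(\cdot/\fP)$ be the quadratic
character of the residue field. By \cite[Theorem 2]{Ro}, the root number is
$1$ for good reduction, $-(\delta/\fP)$ for multiplicative reduction and
$(\delta/\fP)$ for additive reduction. Here $\delta=-c_6$ in the
multiplicative case, and $\delta=-1$ in the additive, potentially
multiplicative case. In the additive, potentially good case,
\[
\delta=-1,\ -2,\ -3,\ -1\quad\text{for}\quad
\gcd(\ord\Delta,12)=2,\ 3,\ 4,\ 6\quad\text{respectively}.
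\]
For a bad place $w$ of $\E$, define $\delta_w\in k(w)^*$ by the same rule,
using an equation minimal at $w$.

\subsection{The global formula}
\begin{prop}\label{prop:shape}
There are locally constant functions $h_v:\Sy^\circ(k_v)\to\{\pm1\}$, one
for each place $v$ of $k$, such that
\begin{equation}\label{eq:shape}
W(f)=\lambda_\E(f)\prod_vh_v(f)\qquad(f\in\Sy^\circ).
\end{equation}
Given $a$ and $\Lambda$, there is a finite set $S$ of places of $k$ with the
following property. For $v\notin S$ and $f\in\Sy^\circ\cap(a+\Lambda)$, we
have $h_v(f)=1$ unless $f\equiv0\bmod v$, or $\ord_\fp f(w)\geq2$ for some
$w\in B_\E$ and some $\fp\mid v$.
\end{prop}
\begin{proof}
Let $W_v(f)$ be the product of the local root numbers of $\E(t)/k_v(t)$ over
the zeros $t$ of $f$ on $C_{k_v}$. These zeros are simple. By the implicit
function theorem they move continuously with $f$ and keep their residue
fields. Hence $W_v$ is locally constant. Put
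\[
h_v(f)=W_v(f)\prod_{w\text{ bad}}\ \prod_{\fp\mid v}(\delta_w,f(w))_\fp
\prod_{w\in M_\E}\ \prod_{\fp\mid v,\ \fp\nmid\infty}(-1)^{\ord_\fp f(w)},
\]
where $\fp$ runs through places of $k(w)$ and $(\cdot,\cdot)_\fp$ is the
Hilbert symbol. Hilbert reciprocity in each field $k(w)$ gives
\eqref{eq:shape}.

Let $S$ contain the places above $2$, $3$ and $\infty$. By enlarging it, we
can arrange the following over the $S$-integers.
\begin{itemize}
\item The curve $C$ extends to a smooth projective model $\mathcal C$. The
bundle $\LL$, its chosen bases and the sections in $a+\Lambda$ extend too.
\item The closures $\bar w$ of the bad places are disjoint, and $\bar w$ is
the spectrum of the $S$-integers of $k(w)$. Each $\delta_w$ is an $S$-unit.
\item The family extends to an elliptic curve over
$\mathcal C\setminus\bigcup\bar w$.
\item On a neighbourhood of $\bar w$, that divisor has an equation
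$\pi_w=0$. Each of $c_4,c_6,\Delta$, for the equation minimal at $w$, is
there either zero or a unit times a power of $\pi_w$.
\end{itemize}

Let $v\notin S$ and $f\not\equiv0\bmod v$, so that the divisor of $f$ does
not contain the fibre at $v$. Let $\fP$ run through the primes above $v$ of
the fields $k(t)$, where $f(t)=0$. Each $\fP$ reduces to a closed point of
$\mathcal C$. If this point lies on no $\bar w$, then $\E(t)$ has good
reduction at $\fP$. The $\fP$ reducing to a given $\fp\in\bar w$ satisfy
\begin{equation}\label{eq:length}
\sum_\fP[\mathbb F_\fP:\mathbb F_\fp]\,\ord_\fP\pi_w(t)=\ord_\fp f(w)=:e,
\end{equation}
since both sides are the length of $\OO_{\mathcal C,\fp}/(\pi_w,f)$. Also
$(\delta_w,f(w))_\fp=(\delta_w/\fp)^e$.

If $e=0$, there is no such $\fP$. If $e=1$, there is exactly one; its
residue field is $\mathbb F_\fp$, and $\pi_w(t)$ is a uniformiser. The
valuations of $c_4,c_6,\Delta$ at $\fP$ are then their orders at $w$. So the
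root number at $\fP$ is $-(\delta_w/\fp)$ if $w\in M_\E$, and
$(\delta_w/\fp)$ otherwise. In both cases $\fp$ contributes $1$ to $h_v(f)$.

Finally, suppose that $w\notin B_\E$. Then the reduction at $w$ is
potentially good, $\ord_w\Delta=6$ and $\delta_w=-1$. The root number at
$\fP$ is $(-1/\fP)^{\ord_\fP\pi_w(t)}$. By \eqref{eq:length} the product of
these is $(-1/\fp)^e$, and $\fp$ contributes $1$ whatever the value of $e$.
\end{proof}

\section{Square factors}
For a non-zero $\Q$-subspace $V$ of $K$ and an ideal $\fd$, put
\[
\Gamma_\fd=V\cap\fd,\qquad \rho(\fd)=[\Gamma_\OO:\Gamma_\fd]^{-1}.
\]
Let $\ell(\fd)$ be the least positive integer in $\fd$. A fixed non-zero
element of $\Gamma_\OO$ has additive order $\gg\ell(\fd)$ modulo $\fd$.
Hence $\rho(\fd)\ll1/\ell(\fd)$.

\begin{lem}\label{lem:square}
If $m=\dim_\Q V>D/2$, then
\[
\sum_{\Nm\fc>z}|\Gamma_{\fc^2}(N)\setminus\{0\}|
\ll N^mz^{-1/(2D)}+N^{m-1/4}.
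\]
\end{lem}
\begin{proof}
The first minimum of $\Gamma_{\fc^2}$ is $\gg(\Nm\fc)^{2/D}$, so only
$\Nm\fc\ll N^{D/2}$ can contribute. By \eqref{eq:mink}, each term is
\[
\ll\rho(\fc^2)N^m+\bigl(N(\Nm\fc)^{-2/D}\bigr)^{m-1}.
\]
The second parts sum to $O((N^{m-1}+N^{D/2})\log N)$, and $D/2\leq m-1/2$.
Only finitely many primes ramify, so $\ell(\fc^2)\gg\ell(\fc)^2$. There are
$\ell^{o(1)}$ ideals with $\ell(\fc)=\ell$, and their norms are at most
$\ell^D$. So the first parts sum to
$O(N^m\sum_{\ell>z^{1/D}}\ell^{-3/2})$.
\end{proof}

\begin{cor}\label{cor:A}
Hypothesis $\mathscr{A}(w)$ holds if the image of $\Sy$ in $k(w)$ is a
$k$-subspace of dimension greater than $\frac12\deg w$. It also holds if the
image is a single point.
\end{cor}
\begin{proof}
In the first case, clear denominators and apply the lemma to the image. Each
value has $O(N^{\dim_\Q\Sy-m})$ preimages of size $O(N)$. In the second case
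$f(w)$ is a non-zero constant.
\end{proof}

\section{Cancellation for dense values}
\subsection{Box norms}
Let $G$ be a finite abelian group. A \emph{progression} of rank $e$ is a
multiset $Q=\{\sum_{i\leq e}h_i\gamma_i:|h_i|\leq H_i\}$ in $G$. Its dilate
$\varepsilon Q$ is obtained by replacing each $H_i$ by $\varepsilon H_i$.
For $\phi:G\to[-1,1]$, put
\[
\|\phi\|_{Q_1,\dots,Q_s}^{2^s}=\av_{y\in G}\ \av_{u_j^0,u_j^1\in Q_j}\
\prod_{\epsilon\in\{0,1\}^s}\phi(y+u_1^{\epsilon_1}+\dots+u_s^{\epsilon_s}).
\]
Taking every $Q_j$ to be $G$ gives the Gowers norm $\|\phi\|_{U^s}$. We
quote two theorems.

\begin{prop}[Tao and Ziegler {\cite[Theorem 1.24]{TZ}}]\label{prop:tz}
Given $\delta>0$, $s$ and $e$, there is an $\varepsilon>0$ with the
following property. Let $\phi:G\to[-1,1]$, and let $Q_{i,j}$ be progressions
of rank at most $e$, where $i$ runs through a finite set and $j\leq s$. If
$\av_i\|\phi\|_{(Q_{i,j})_j}\geq\delta$, then
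\[
\av_{i,i'}\|\phi\|_{(\varepsilon Q_{i,j}+\varepsilon Q_{i',j'})_{j,j'}}
\geq\varepsilon .
\]
\end{prop}

Sun \cite[Theorem 1.12]{Su} proves that a bounded multiplicative function on
$\OO$ has Gowers norms $o(1)$ of every order on $\{1,\dots,Y\}^D$, provided
that its sums over $D$-dimensional progressions in $[-Y,Y]^D$ are uniformly
$o(Y^D)$. By Lemma \ref{lem:sw} this applies to $\lambda$, with any integral
basis. Let $\phi_Y$ be $\lambda$ restricted to $[-Y,Y]^D$, seen as a
function on $G=\OO/10Y\OO$. Splitting the cube into orthants, we get
\begin{equation}\label{eq:sun}
\|\phi_Y\|_{U^s}\to0\qquad(Y\to\infty)
\end{equation}
for every $s\geq2$.

\subsection{Products with invariant functions}
\begin{prop}\label{prop:dense}
Let $V$ be a finite-dimensional $\Q$-vector space, and let $\psi:V\to K$ be
a surjective affine map. Let $e_1,\dots,e_s\in V$ satisfy
$\xi_j:=\psi(e_j)-\psi(0)\neq0$. Let $F_j:V\to[-1,1]$ be invariant under
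translation by $\Q e_j$. Then $F(x)=\lambda(\psi(x))\prod_jF_j(x)$ has
strong zero average.
\end{prop}
\begin{proof}
We may assume that $s\geq1$. After translating and scaling, we may assume
that $a=0$, $\psi(\Lambda)\subset\OO$ and $e_j\in\Lambda$. Suppose that the
average of $F$ over $X=\Lambda\cap N\Omega$ tends to $\delta\neq0$ along a
sequence of $N$.

Choose a generator $\pi$, with conjugates of comparable size, for each
principal prime ideal of sufficiently large norm. Let
$X_\pi=\{x\in X:\pi\mid\psi(x)\}$. Pass to a subsequence along which the
average of $F$ over each $X_\pi$ has a limit $\delta_\pi$. The sets $X_\pi$
are asymptotically independent, with densities $1/\Nm\pi$. Bessel's
inequality therefore gives $\sum_\pi|\delta_\pi-\delta|^2/\Nm\pi\leq1$. As
$\sum1/\Nm\pi$ diverges, there are arbitrarily large $R$ for which
\[
\Pi=\{\pi:R^D<\Nm\pi\leq2R^D,\ |\delta_\pi|>|\delta|/2\}
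\]
has at least $R^D(\log R)^{-2}$ elements. Until the last paragraph, all
constants are independent of $R$, and $N$ is large in terms of $R$.

Let $\pi\in\Pi$ and $H=\eta N/R^D$, with $\eta$ small. Shifting $x$ by
$\Nm\pi\sum_jh_je_j$, where $|h_j|\leq H$, changes the average over $X_\pi$
by $O(\eta)$. Average over these shifts. The factor $F_j$ does not depend on
$h_j$, so $s$ applications of the Cauchy--Schwarz inequality give
\[
\av_{x\in X_\pi}\ \av_{u_j^0,u_j^1\in Q_{\pi,j}}\ \prod_\epsilon
\lambda\Bigl(\frac{\psi(x)}{\pi}+\sum_ju_j^{\epsilon_j}\Bigr)\gg1,
\qquad
Q_{\pi,j}=\Bigl\{h\xi_j\frac{\Nm\pi}{\pi}:|h|\leq H\Bigr\}.
\]
The inner average is non-negative. All arguments of $\lambda$ lie in
$[-Y,Y]^D$ for an integer $Y\asymp N/R$. Each value of $\psi(x)/\pi$ occurs
for a proportion $O(Y^{-D})$ of $X_\pi$. Hence
$\|\phi_Y\|_{(Q_{\pi,j})_j}\gg1$.

Let $e\geq D$ be a fixed power of $2$. Repeated use of Proposition
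\ref{prop:tz} gives an $\varepsilon\gg1$ such that the box norm of $\phi_Y$
along the $s^e$ progressions
\begin{equation}\label{eq:sums}
\varepsilon Q_{\pi_1,j_1}+\dots+\varepsilon Q_{\pi_e,j_e}
\qquad(j_1,\dots,j_e\leq s)
\end{equation}
is $\gg1$ on average over $(\pi_1,\dots,\pi_e)\in\Pi^e$. The condition that
$\xi_j\Nm\pi/\pi$ lie in a given hyperplane of $K$ is a non-trivial
polynomial equation of degree $D-1$ in $\pi$. It has $O(R^{D-1})$ solutions
in $\Pi$. Choosing the $\pi_i$ in turn, we see that, for all but a
proportion $O((\log R)^2/R)$ of the tuples, the steps of every progression
\eqref{eq:sums} span $K$.

Now fix $R$ large. Some tuple with this spanning property has box norm
$\gg1$. For it, each progression \eqref{eq:sums} gives mass $O_R(1/|G|)$ to
each element of $G$. Comparing with the uniform measure and applying
Cauchy--Schwarz once more, we get $\|\phi_Y\|_{U^{s^e+1}}\gg_R1$. This
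contradicts \eqref{eq:sun}.
\end{proof}

\section{Cancellation for sparse values}\label{sec:sparse}
\subsection{Statement and setting}
\begin{thm}\label{thm:sparse}
Let $K=k(\theta)$ have degree $d$ over $k$, and let
$V=k+k\theta+\dots+k\theta^n$. If $n+1<d<\sqrt2(n+1)$, then the Liouville
function of $K$ has strong zero average over $V$.
\end{thm}

We may take $\theta$ integral. Put
\[
s=d-n-1,\qquad m=\dim_\Q V,\qquad r=D-m,\qquad
\sigma=\frac{r}{m-r}=\frac{s}{n+1-s}.
\]
The hypothesis says that $(m-r)^2>2r^2$, with $m>r$. Thus
\begin{equation}\label{eq:num}
2\sigma^2<1,\qquad\sigma(1+r/m)<1,\qquad m\geq2r+1,\qquad n-s\geq1.
\end{equation}

It is enough to show that $\sum_{x\in\X\cap N\Omega}\lambda(x)=o(N^m)$,
where $\X$ is a coset of $q_0\Gamma_\OO$ in $\Gamma_\OO$ and $q_0$ is a
fixed positive integer. We may assume that $\Omega$ is a closed box in the
unit ball on which the norm does not vanish. Then $\Nm x\asymp N^D$ on
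$N\Omega$. We write $L=\log N$.

\subsection{Linear sums}
The function $\rho$ is multiplicative on ideals of coprime norms. Since
$1\in V$,
\begin{equation}\label{eq:rho}
1/\Nm\fd\leq\rho(\fd)\leq\sq(\fd)/\Nm\fd .
\end{equation}
Let $\Nm\fd=p^j$ with $j\geq2$ and $p$ large. The image of $\Gamma_\OO$
generates the ring $\OO/\fd$, so it cannot be $\Z/p\Z$. Hence
$\rho(\fd)\leq p^{-2}$. Also $\rho(\fd)\ll1/\ell(\fd)$, and $O(e^D)$ ideals
have $\ell(\fd)=p^e$. It follows that, for all $p$,
\begin{equation}\label{eq:euler}
\sum_{\Nm\fd=p^j,\ j\geq2}\rho(\fd)(\Nm\fd)^c\ll p^{-3/2}.
\end{equation}
Comparison with an Euler product now gives
\begin{equation}\label{eq:moment}
\sum_{\Nm\fd\leq N^D}\tau(\fd)^2\sq(\fd)^c\rho(\fd)\ll L^{O(1)}.
\end{equation}

An ideal $\fd$ divides the shortest non-zero vector of $\Gamma_\fd$. By the
divisor bound,
\begin{equation}\label{eq:short}
|\{\fd:\nu_1(\Gamma_\fd)\leq Y\}|\ll Y^{m+o(1)}.
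\end{equation}
Moreover $\nu_1(\Gamma_\fd)\ll(\Nm\fd)^{1/m}$. Summing over dyadic values of
$\nu_1$, we obtain
\begin{equation}\label{eq:typeI}
\sum_{\Nm\fd\ll N^{m-1/4}}\bigl(N/\nu_1(\Gamma_\fd)\bigr)^{m-1}\ll N^{m-c}.
\end{equation}

Let $U=N^{r+1/4}$. Write $\lambda=\lambda_\flat+\lambda_\sharp$, where
$\lambda_\flat$ is $\lambda$ restricted to the ideals of norm at most $U$.

\begin{prop}\label{prop:linear}
We have
$\sum_{x\in\X\cap N\Omega}(\lambda_\flat*\lambda_\flat*\mu^2)(x)=o(N^m)$.
\end{prop}
\begin{proof}
The sum equals
\[
\sum_{\Nm\fa,\Nm\fb\leq U}\lambda(\fa\fb)\sum_\fc\mu(\fc)\,
|\X\cap\fa\fb\fc^2\cap N\Omega| .
\]
By Lemma \ref{lem:square} and the divisor bound, the terms with
$\Nm\fc>N^{1/8}$ contribute $O(N^{m-c})$. In the others,
$\Nm(\fa\fb\fc^2)\leq N^{m-1/4}$. By \eqref{eq:dav} and \eqref{eq:typeI},
their sum is, up to $O(N^{m-c})$, a constant times
\[
N^m\sum_{\Nm\fa,\Nm\fb\leq U}\ \sum_{\Nm\fc\leq N^{1/8}}
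\lambda(\fa\fb)\mu(\fc)\rho_\X(\fa\fb\fc^2).
\]
Here $\rho_\X(\fd)$ is the density of $\X\cap\fd$ in $\X$. It is
multiplicative on ideals of coprime norms, is $O(\rho(\fd))$, and equals
$\rho(\fd)$ when $\fd$ is prime to $q_0$.

Form the Dirichlet series of the summand, with weights
$\Nm\fa^{-z_1}\Nm\fb^{-z_2}\Nm\fc^{-z_3}$. By \eqref{eq:rho} and
\eqref{eq:euler}, a comparison of Euler factors shows that it equals
\[
\zeta_K(1+z_1)^{-1}\zeta_K(1+z_2)^{-1}
\sum_{i,j,l}e(i,j,l)\,i^{-z_1}j^{-z_2}l^{-z_3},
\qquad\sum|e(i,j,l)|<\infty .
\]
So the truncated sum is
$\sum_{i,j}\sum_{l\leq N^{1/8}}e(i,j,l)M(U/i)M(U/j)$, where
$M(y)=\sum_{\Nm\fa\leq y}\mu(\fa)/\Nm\fa$. The prime ideal theorem gives
$M(y)\to0$, and we conclude by dominated convergence.
\end{proof}

\subsection{Counting by descent}
For non-zero $\beta\in\OO$, put
$\Lambda_\beta=\{\alpha\in\OO:\alpha\beta\in V\}$. Write
$\Lambda_{\alpha,\alpha'}=\Lambda_\alpha\cap\Lambda_{\alpha'}$. Let
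$\zeta_1,\dots,\zeta_r\in\OO$ be a basis of the space $V^\perp$ orthogonal
to $V$ under the trace form. Then $\Lambda_\beta$ is given by the equations
$\Tr(\zeta_i\alpha\beta)=0$. It has rank $m$ and determinant
$O(|\beta|^r)$. Define
\[
\omega(\alpha,\alpha')=\zeta_1\alpha\wedge\dots\wedge\zeta_r\alpha\wedge
\zeta_1\alpha'\wedge\dots\wedge\zeta_r\alpha'\in
\textstyle\bigwedge^{2r}_\Z\OO .
\]
Call the pair $(\alpha,\alpha')$ \emph{free} if
$\omega(\alpha,\alpha')\neq0$. For a free pair, $\Lambda_{\alpha,\alpha'}$
has rank $m-r$, and
\begin{equation}\label{eq:det}
\det\Lambda_{\alpha,\alpha'}\asymp
\frac{|\omega(\alpha,\alpha')|}{\gcd\omega(\alpha,\alpha')},\qquad
\nu_1(\Lambda_{\alpha,\alpha'})\ll(|\alpha||\alpha'|)^\sigma .
\end{equation}
The vector $\omega(\beta\alpha,\beta\alpha')$ is the image of
$\omega(\alpha,\alpha')$ under a non-singular integer matrix with entries
$O(|\beta|^{2r})$. So multiplication by $\beta$ preserves freeness, and
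\begin{equation}\label{eq:det2}
\det\Lambda_{\alpha,\alpha'}\gg|\beta|^{-2r}\,
\frac{|\omega(\beta\alpha,\beta\alpha')|}{\gcd\omega(\beta\alpha,\beta\alpha')}.
\end{equation}

By Euler's formula for the dual of a power basis, $V^\perp$ is a multiple of
$k+k\theta+\dots+k\theta^{s-1}$. Regard $x,x'\in V$ as binary forms of
degree $n$. Since $n+s-1<d$, we have $\omega(x,x')=0$ exactly when
$ux+u'x'=0$ for some forms $u,u'$ of degree $s-1$, not both zero. That is,
\begin{equation}\label{eq:free}
\omega(x,x')=0\iff
\text{$x$ and $x'$ have a common factor of degree at least $n-s+1$.}
\end{equation}
After extension of scalars from $\Q$ to $\overline\Q$, an element of $V$
becomes one form for each embedding of $k$. Then $\omega$ vanishes exactly
when the condition in \eqref{eq:free} holds for some embedding. The same is
true over $\overline{\mathbb F}_p$ for large $p$. In particular, the zero
locus of $\omega$ on $V\times V$ has codimension $n-s+1\geq2$.

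Let $T(Z,A,A')$ be the number of triples $(\beta,\alpha,\alpha')$ with
$0<|\beta|\leq Z$, $\alpha\in\Lambda_\beta(A)$,
$\alpha'\in\Lambda_\beta(A')$ and $(\alpha,\alpha')$ free.

\begin{lem}\label{lem:triples}
For $Z,A,A'\geq1$, we have
$T(Z,A,A')\ll Z^{m-r}(AA')^m(\log3Z)^{O(1)}$.
\end{lem}
\begin{proof}
Put $t(Z,A,A')=T(Z,A,A')Z^{r-m}(AA')^{-m}$, and let $C_1$ be a large
constant.

Suppose that $A>Y:=C_1Z^\sigma$, and fix $\beta$ and $\alpha'\neq0$. By
\eqref{eq:free}, the $\alpha\in\Lambda_\beta$ that do not form a free pair
with $\alpha'$ lie in $O(1)$ subspaces of dimension at most $r$. All minima
of $\Lambda_\beta$ are at least $1$, so $\nu_{r+1}^{m-r}\ll Z^r$. By
\eqref{eq:mink}, these subspaces contain a proportion
$O(\nu_{r+1}/Y)=O(1/C_1)$ of $\Lambda_\beta(Y)$, and hence at most half of
it. Since $|\Lambda_\beta(A)|\ll(A/Y)^m|\Lambda_\beta(Y)|$, we get
$t(Z,A,A')\ll t(Z,Y,A')$. The same reduction applies to $A'$.

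Suppose that $Z>Z':=C_1(AA')^\sigma$, and fix a free pair. By
\eqref{eq:det}, $\Lambda_{\alpha,\alpha'}(Z')$ contains a non-zero vector.
By \eqref{eq:mink}, it follows that $t(Z,A,A')\ll t(Z',A,A')$.

Apply the first reduction to $A$ and $A'$ where possible, and then the
second. At the cost of a constant factor, $Z$ is replaced by a number that
is $O(Z^{2\sigma^2})$. Since $2\sigma^2<1$, all three parameters are bounded
after $O(1+\log\log3Z)$ rounds.
\end{proof}

\subsection{The size of the determinant}
Let $N'\leq N$ and $R\geq1$. Call a pair
$(x,x')\in\Gamma_\fb(N)\times\Gamma_\fb(N')$ \emph{regular} if
\[
|\omega(x,x')|\geq(NN')^r/R\qquad\text{and}\qquad\gcd\omega(x,x')\leq R .
\]

\begin{lem}\label{lem:regular}
Fix $\eta>0$. Suppose that $\Nm\fb\leq N^D$,
$\nu_m(\Gamma_\fb)\ll N'N^{-\eta}$ and $R\leq N^{\eta/2}$. Then the
proportion of pairs that are not regular is
$\ll L\,\tau(\fb)^{O(1)}\sq(\fb)^2R^{-c}$.
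\end{lem}
\begin{proof}
We may assume that $R$ is large and exceeds $\sq(\fb)$. The polynomial map
$\omega$ is fixed and non-zero. So the part of a fixed ball where
$|\omega|\ll1/R$ has volume $O(R^{-c})$. After $x$ and $x'$ are divided by
$N$ and $N'$, the lattice has cells of diameter $O(N^{-\eta})$. Hence the
first condition fails for a proportion $O(R^{-c})$.

For the second condition, take coordinates in a reduced basis of
$\Gamma_\fb$. At the cost of a constant factor, the coordinates range over a
box with sides $\gg N^\eta$. If $\gcd\omega>R$, then $\gcd\omega$ has a
divisor in $(R,R^2]$ or a prime factor greater than $R$.

\emph{Small divisors.} Let $\delta(q)$ be the density of the pairs in
$\Gamma_\fb^2$ with $q\mid\omega$. It is multiplicative. In $\Gamma_\OO^2$
the corresponding density for $q=p^e$ is $\ll\min(p^{-2},p^{-ce})$, since
the zero locus has codimension at least $2$. Therefore
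\[
\delta(p^e)\ll p^{2\ord_p\Nm\fb}\min(p^{-2},p^{-ce}).
\]
Suppose that $p$ is large and divides $\Nm\fb$ exactly once. Modulo $p$,
membership of $\fb$ prescribes a single root. By \eqref{eq:free} and
$n-s\geq1$, the polynomial $\omega$ is non-zero modulo $p$ in our
coordinates. So in this case we also have $\delta(p^e)\ll1/p$.

Thus, for a smaller $c$, the sum $\sum_{e\geq0}\delta(p^e)p^{ce}$ is
$1+O(p^{-3/2})$ if $p\nmid\Nm\fb$. It is $O(1)$ if $\ord_p\Nm\fb=1$, and
$O(p^{2\ord_p\Nm\fb})$ otherwise. Hence
\[
\sum_{R<q\leq R^2}\delta(q)\ll\tau(\fb)^{O(1)}\sq(\fb)^2R^{-c}.
\]
The sides of the box are $\gg R^2$, so this disposes of the first case.

\emph{Large primes.} We use Ekedahl's argument \cite{Ek}. Consider boundedly
many integer polynomials of bounded degree, with coefficients $N^{O(1)}$ and
no non-constant common factor. We claim that their values share a prime
$p>R$, not dividing all their coefficients, on a proportion $O(L/R)$ of the
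box.

Use induction on the number of variables; with no variables the claim is
trivial. Write the variables as $(y,z)$, with $z$ the last one. The
coefficients of the powers of $z$ are polynomials in $y$ satisfying the same
hypotheses. Discard the $y$ that are exceptional for them. Two suitable
linear combinations of the original polynomials are coprime. Eliminating $z$
between them, we find in the ideal they generate a non-zero $F(y)$ of
bounded degree, with coefficients $N^{O(1)}$. Discard also the proportion
$O(N^{-\eta})$ of $y$ with $F(y)=0$. For each remaining $y$, the prime $p$
is one of the $O(L)$ prime factors of $F(y)$. For each such $p$, the value
$z$ is a root of a non-zero polynomial modulo $p$. This holds for a
proportion $O(1/R)$ of the $z$, and the claim follows.

The components of $\omega$ have no non-constant common factor. As we saw, a
large prime can divide all their coefficients only if it divides $\sq(\fb)$,
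which is less than $R$. So the claim disposes of the second case.
\end{proof}

\subsection{Long progressions with short steps}
\begin{lem}\label{lem:lines}
Let $A',H\geq N^c$ and $AL^{-O(1)}\leq HA'\leq A\leq N$. Put
\[
\Psi(\alpha,\alpha')=\Bigl|\av_{1\leq h\leq H}\lambda(\alpha+hq_0\alpha')\Bigr|.
\]
Then, for every $J$,
$\sum_{|\alpha|\ll A}\sum_{|\alpha'|\ll A'}\Psi(\alpha,\alpha')
\ll_J(AA')^DL^{-J}$.
\end{lem}
\begin{proof}
Let $S(\xi)=\sum\lambda(\alpha)e^{2\pi i\xi\cdot\alpha}$, the sum being over
a cube of side $O(A)$ that contains all the points $\alpha+hq_0\alpha'$. By
Parseval's identity,
\[
\av_{\alpha'}\sum_\alpha\Psi(\alpha,\alpha')^2\leq
\int_{(\R/\Z)^D}|S(\xi)|^2\kappa(\xi)\,d\xi,\qquad
\kappa(\xi)=\av_{\alpha'}\Bigl|\av_he^{2\pi ihq_0\xi\cdot\alpha'}\Bigr|^2 .
\]
Let $\delta=L^{-2J}$. The $\xi$ with $\kappa(\xi)\leq\delta$ contribute
$O(\delta A^D)$.

Suppose that $\kappa(\xi)>\delta$. Expand the square and sum over $\alpha'$.
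For each coordinate $\xi_i$, we find $\gg\delta H$ integers $|h|\leq H$ with
$\|hq_0\xi_i\|\ll1/(\delta A')$. By Vinogradov's lemma
\cite[Appendix A]{GT2}, there is a positive integer $q\leq L^{O(1)}$ with
$\|q\xi_i\|\leq L^{O(1)}/(HA')$ for all $i$. So $\xi$ lies within
$L^{O(1)}/A$ of a rational point of denominator $L^{O(1)}$. Such $\xi$ have
measure $L^{O(1)}A^{-D}$. For them, Lemma \ref{lem:sw} and partial summation
give $S(\xi)\ll A^DL^{-J'}$ for every $J'$. The whole integral is therefore
$O(\delta A^D)$, and Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{Bilinear sums}
\begin{prop}\label{prop:bilinear}
Let $U\leq X\ll N^{D/2}$. Let $S_\fb$ be the sum of $\lambda(x)$ over the
$x\in\X\cap\fb\cap N\Omega$ with $X<\Nm x/\Nm\fb\leq2X$. Then
\[
\sum_\fb\tau(\fb)|S_\fb|\ll N^mL^{-3}.
\]
\end{prop}
\begin{proof}
Put $A=X^{1/D}$ and $B=N/A$. Then $A\ll B$, and only ideals with
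$\Nm\fb\asymp B^D\leq N^{m-1/4}$ occur. For a small fixed $\eta>0$, put
\[
N'=B^{D/m}N^{m\eta},\qquad A'=N'/B=B^{r/m}N^{m\eta}.
\]
Since $\sigma(1+r/m)<1$ and $B\gg N^{1/2}$, we can choose $\eta$ so that
\begin{equation}\label{eq:room}
N'\ll N^{1-c},\qquad(AA')^\sigma\ll BN^{-c}.
\end{equation}
Let $P$ be a large power of $L$, and let $R$ be a large power of $P$. Put
$H=\lfloor N/(PN')\rfloor$.

\emph{Step 1: exceptional ideals.} Call $\fb$ \emph{ordinary} if
\[
\tau(\fb)\leq P,\qquad\sq(\fb)\leq P,\qquad
\nu_1(\Gamma_\fb)\geq B^{D/m}N^{-\eta}.
\]
By \eqref{eq:dav} and \eqref{eq:typeI}, the other ideals contribute
$\ll N^m\sum\tau(\fb)\rho(\fb)+N^{m-c}$, the sum being over those ideals. By
\eqref{eq:moment}, the ones that fail the first or second condition give
$\sum\tau(\fb)\rho(\fb)\ll L^{O(1)}P^{-c}$. By \eqref{eq:short}, the rest
number at most $B^DN^{-m\eta+o(1)}$, and by \eqref{eq:rho} each has
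$\tau(\fb)\rho(\fb)\ll P^2B^{-D}$. All of this is acceptable. For ordinary
$\fb$, \eqref{eq:mink} and \eqref{eq:rho} give
\[
\nu_m(\Gamma_\fb)\ll N'N^{-\eta},\qquad
|\Gamma_\fb(N')|\gg N'^mB^{-D}=A'^mB^{-r}.
\]

\emph{Step 2: shifting.} Let $\fb$ be ordinary. In $S_\fb$, replace
$\lambda(x)$ by $\lambda(x+hq_0x')$, where $1\leq h\leq H$ and
$x'\in\Gamma_\fb(N')$. The shift preserves $\X\cap\fb$, so only the points
within $O(N/P)$ of the boundary of the region matter. The norm is
homogeneous and non-zero on $\Omega$, so its gradient does not vanish there.
Hence these points lie in a set of volume $O(N^m/P)$. As
$\nu_m(\Gamma_\fb)\leq N/P$, they number $O(\rho(\fb)N^m/P)$. Averaging over
$h$ and $x'$, we get
\[
|S_\fb|\ll\frac{1}{|\Gamma_\fb(N')|}\sum_{x\in\Gamma_\fb(N)}\
\sum_{x'\in\Gamma_\fb(N')}\Bigl|\av_h\lambda(x+hq_0x')\Bigr|
+\frac{\rho(\fb)N^m}{P}.
\]
By Lemma \ref{lem:regular} and the choice of $R$, the pairs that are not
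regular can be absorbed into the last term. By \eqref{eq:moment}, that term
is acceptable when summed over $\fb$.

\emph{Step 3: dividing by $\fb$.} Choose a non-zero $\beta\in\fb$ with
$|\beta|\ll B$. All conjugates of $\beta$ then have size $\asymp B$, and
$(\beta)/\fb$ has bounded norm. So each $\beta$ arises from $O(1)$ ideals.
There is also a fixed positive integer $q_1$ such that
\[
\alpha=q_1x/\beta,\qquad\alpha'=q_1x'/\beta
\]
are integral. We have $|\alpha|\ll A$, $|\alpha'|\ll A'$ and
$\beta\in\Lambda_{\alpha,\alpha'}$. By multiplicativity,
$|\av_h\lambda(x+hq_0x')|=\Psi(\alpha,\alpha')$.

Let $(x,x')$ be regular. Then $(\alpha,\alpha')$ is free, and
\eqref{eq:det2} gives $\det\Lambda_{\alpha,\alpha'}\gg(AA')^rR^{-2}$. By
\eqref{eq:det} and \eqref{eq:room},
$\nu_1(\Lambda_{\alpha,\alpha'})\ll BN^{-c}$. So the number of
$(\fb,x,x')$ leading to a given pair $(\alpha,\alpha')$ is
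\[
\ll\frac{R^2B^{m-r}}{(AA')^r}+
\Bigl(\frac{B}{\nu_1(\Lambda_{\alpha,\alpha'})}\Bigr)^{m-r-1}.
\]
By Lemma \ref{lem:triples}, there are $\ll L^{O(1)}Z^{m-r}(AA')^m$ free
pairs with $\nu_1\leq Z$. Summing over dyadic $Z\ll BN^{-c}$, we see that
the second terms total $O(N^{-c}B^{m-r}(AA')^m)$.

The regular pairs therefore contribute to $\sum_\fb\tau(\fb)|S_\fb|$ at most
a constant times
\[
P\,\frac{B^r}{A'^m}\,B^{m-r}(AA')^m
\Bigl(\frac{R^2}{(AA')^D}\sum_{\alpha,\alpha'}\Psi(\alpha,\alpha')+N^{-c}\Bigr).
\]
By Lemma \ref{lem:lines}, this is $\ll PN^m(R^2L^{-J}+N^{-c})$. It remains
to take $J$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
The Dirichlet inverse of $\lambda$ is $\mu^2$. Hence we have Vaughan's
identity
\[
\lambda=2\lambda_\flat-\lambda_\flat*\lambda_\flat*\mu^2
+\lambda_\sharp*\lambda_\sharp*\mu^2 .
\]
The first term vanishes on $N\Omega$ for large $N$. The second is dealt with
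by Proposition \ref{prop:linear}. In the third, split both factors
$\lambda_\sharp$ into dyadic ranges of norms. In each of the resulting
$O(L^2)$ sums, one range is $(X,2X]$ with $U\leq X\ll N^{D/2}$. Combine the
other two factors into a single ideal $\fb$, whose coefficient is at most
$\tau(\fb)$ in absolute value. As $\lambda((x)/\fb)=\lambda(x)\lambda(\fb)$,
Proposition \ref{prop:bilinear} applies. The third term thus contributes
$O(N^m/L)$.
\end{proof}

\section{The distribution of the root number}
\subsection{Removing the local factors}
\begin{proof}[Proof of Theorem \ref{thm:red}]
Fix $a$, $\Lambda$, $\Omega$ and $\epsilon>0$. If $0\notin\Sy$, some linear
form is identically $1$ on $\Sy$. Then $f\equiv0\bmod v$ is impossible for
$f\in a+\Lambda$ once $\Nm v$ is large. If $0\in\Sy$, then $\dim_kV\geq2$.
The non-zero $f$ of size $O(N)$ divisible by $v$ then form a proportion
$O(\Nm v^{-2})$, uniformly in $N$. By Proposition \ref{prop:shape} and the
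hypotheses $\mathscr{A}(w)$, there is therefore a finite set $S'$ of places
such that $\prod_{v\notin S'}h_v=1$ outside a set of upper density
$\epsilon$.

The complement of $\Sy^\circ(k_v)$ is closed and has measure zero. By
compactness, the product of the $h_v$ over the finite $v\in S'$ agrees with
a periodic function on $a+\Lambda$ outside a set of density at most
$\epsilon$.

There is a non-zero real polynomial $F$ on $V\otimes_\Q\R$ such that
$F(x)\neq0$ implies $a+x\in\Sy^\circ(k_v)$ for all infinite $v$. Cover
$\Omega$, up to measure $\epsilon$, by finitely many disjoint closed boxes
on which the leading form of $F$ does not vanish. For large $N$, the
polynomial $F$ has no zero on the dilate of any of these boxes. So the
archimedean factors $h_v$ are constant on each dilate.

Thus, outside a proportion $O(\epsilon)$ of the points, $\prod_vh_v$ is
constant on each of finitely many sets of the form (coset)\,$\cap$\,(dilated
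box). By \eqref{eq:shape}, strong zero average passes from either of $W$ and
$\lambda_\E$ to the other.
\end{proof}

\subsection{The main theorems}
\begin{proof}[Proof of Main Theorem 1]
(a) For $w\in B_\E$, the bundle $\LL(-w)$ has degree at least $2g-1$. By
Riemann--Roch, $f\mapsto f(w)$ maps $H^0(C,\LL)$ onto $k(w)$. So
$\mathscr{A}(w)$ holds by Corollary \ref{cor:A}. Also $n\geq2g$, so
$H^0(C,\LL)$ is a system.

Choose $w_0\in M_\E$ of largest degree. For every other $w\in M_\E$, the
bundle $\LL(-w)$ has degree at least $2g$, and hence no base point. There is
therefore a section $e_w$ of $\LL$ that vanishes at $w$ but not at $w_0$.
The function $\lambda(f(w))$ is invariant under translation by $\Q e_w$.
Proposition \ref{prop:dense}, with $\psi(f)=f(w_0)$, gives Hypothesis
$\mathscr{B}$. Now apply Theorem \ref{thm:red}.

(b) Here $V$ consists of the polynomials of degree less than $n$. It maps
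onto $k(w)$ for each finite $w\in B_\E$, while $f(\infty)$ is constant on
$\Sy$. So Corollary \ref{cor:A} applies again. Choose a finite
$w_0\in M_\E$. Let $e_w$ be the minimal polynomial of $w$ for each other
finite $w\in M_\E$, and conclude as before.
\end{proof}

\begin{proof}[Proof of Main Theorem 2]
For $w\in B_\E$, the image of the forms of degree $n$ in $k(w)$ has
dimension $\min(\deg w,n+1)>\frac12\deg w$. So $\mathscr{A}(w)$ holds by
Corollary \ref{cor:A}. Hypothesis $\mathscr{B}$ follows from Proposition
\ref{prop:dense} if $d\leq n+1$, and from Theorem \ref{thm:sparse}
otherwise. Apply Theorem \ref{thm:red}.
\end{proof}

\subsection{Examples}\label{subs:ex}
The finite bad places of $y^2=x(x-1)(x-t^a)$ are $t=0$ and the factors of
$t^a-1$. They are multiplicative, of degree at most $\varphi(a)$. For
$a\geq5$, the bad places of the universal curve over $X_1(a)$ are the cusps.
They are multiplicative and are defined over the $a$-th cyclotomic field.
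Main Theorem 1 gives the first two lines of the table in the introduction.

The only multiplicative place of $y^2=x^3+t^ax+1$ is given by $4t^{3a}+27$,
which is irreducible by Capelli's criterion. The only other possible bad
place is $\infty$. Main Theorem 2 therefore applies whenever
$n+1>3a/\sqrt2$. For $a=8$ and $n=16$ the norm form has degree $24$ in $17$
variables, which is fewer than three quarters of the degree.

Finally, let $g\geq1$, and let $w_1,w_2$ be distinct rational points of $C$.
Choose $j\in k(C)$ with poles exactly at $w_1$ and $w_2$, and let $\E$ be
\[
y^2+xy=x^3-\frac{36}{j-1728}\,x-\frac{1}{j-1728}.
\]
Then $M_\E=\{w_1,w_2\}$. After enlarging $k$, all bad places are rational,
so that $d=1$. Let $\LL$ be the bundle of differentials with at most simple
poles at $w_1$ and $w_2$. It has degree $2g$. By the residue theorem,
$f(w_2)$ is a fixed non-zero multiple of $f(w_1)$. So $\lambda_\E$ is
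constant outside a hyperplane. By Corollary \ref{cor:A} and Theorem
\ref{thm:red}, $W$ does not have strong zero average over $H^0(C,\LL)$.
Hence the bound $2g+d$ in Main Theorem 1 cannot be lowered in general.

\end{document}
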